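\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}

\title{Weak Mixing of Interval Translation Maps by Infinite Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof that a Bruin--Troubetzkoy interval translation
map of infinite type is weakly mixing whenever its renormalization digits $k_n$
are bounded. This contains the theorem of Bruin and Radinger on (pre-)periodic
digits. Their criterion for weak mixing under the assumption
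$\liminf k_n<\infty$ is false as stated in 2023: we give counterexamples in which
the digits grow arbitrarily slowly. Our method also shows that weak mixing is
generic, and that no map of infinite type has a non-trivial continuous eigenvalue.
\end{abstract}

\section{Introduction}

Bruin \& Troubetzkoy \cite{BT} studied the interval translation maps (ITMs)
$$
T_{\alpha,\beta}(x)=\begin{cases}
x+\alpha, & x\in[0,1-\alpha),\\
x+\beta, & x\in[1-\alpha,1-\beta),\\
x+\beta-1, & x\in[1-\beta,1],
\end{cases}
\qquad 0<\beta\le\alpha\le1 .
$$
Inducing on $[1-\alpha,1]$ and rescaling replaces $(\alpha,\beta)$ by
$(\frac\beta\alpha,\frac{\beta-1}\alpha+k)$, where $k=\lfloor 1/\alpha\rfloor$.
If the parameters stay in the open triangle however often this is repeated, the
map has \emph{infinite type} and its attractor is a Cantor set. Such maps
correspond to the sequences of digits $(k_n)_{n\ge1}$ with
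\begin{equation}\label{eq:k}
k_n>1\ \text{ for infinitely many even $n$ and for infinitely many odd $n$,}
\end{equation}
which we assume throughout. By \cite[Theorem 7]{BT}, the dynamics on the
attractor is isomorphic to the shift $\sigma$ on the orbit closure $X$ of
$$
\rho=\lim_{n\to\infty}\chi_{k_1}\circ\dots\circ\chi_{k_n}(3),
\qquad\text{where}\quad
\chi_k:\ 1\mapsto2,\quad 2\mapsto31^k,\quad 3\mapsto31^{k-1}.
$$
Like Bruin \& Radinger \cite{BR}, we work with $(X,\sigma)$. Beyond this
description, our proofs use only textbook ergodic theory.

For interval exchanges, the study of weak mixing rests largely on a criterion of
Veech \cite{V84}; see Sina\u{\i} \& Ulcigrai \cite{SU} for periodic type and
Avila \& Forni \cite{AF} for typical exchanges. For the maps $T_{\alpha,\beta}$,
the two main weak mixing statements of \cite{BR} are as follows.\footnote{All
references to \cite{BR} are to the version of December 2023. We make no claim
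about later revisions.}
\begin{itemize}
\item[(I)] If $(k_n)$ is (pre-)periodic, then the ITM is weakly mixing
\cite[Theorem 3.2]{BR}.
\item[(II)] If $\liminf k_n<\infty$, and no vector $(\xi,\xi,\xi)$ with $0<\xi<1$
lies modulo $\Z^3$ in the stable space $W^s$ of the substitution matrices, then
the ITM is weakly mixing \cite[Theorem 3.12]{BR}.
\end{itemize}
The proof of (I) combines positivity of the second Lyapunov exponent, Host's
theorem \cite{Host} and an argument with cubic numbers; that of (II) uses
Bratteli--Vershik systems. Since then, Mercat \cite{Mer} has given an algebraic
test for weak mixing of morphic subshifts. Artigiani, Avila, Ferenczi, Hubert \&
Skripchenko \cite{AAFHS} found a shorter proof that the second exponent is
positive for periodic digits. They also proved weak mixing for almost every map
of infinite type, a result that we do not reprove, and built the first examples
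that are not weakly mixing.

We prove that \emph{every bounded sequence $(k_n)$ gives a weakly mixing ITM}
(Theorem~\ref{thm:main}). This contains (I). It also gives (II) with $\limsup$ in
place of $\liminf$, and with no hypothesis on $W^s$. The proof needs no Lyapunov
exponents, algebraic numbers, Bratteli diagrams or quoted eigenvalue criteria.
Instead, it shows that a non-trivial eigenvalue would produce an infinite
decreasing sequence of positive integers.

We do not prove (II) as stated, because \emph{it is false}. Its hypothesis on
$W^s$ always holds (Lemma~\ref{lem:stable}), and yet the digits
$1,2,4,3,8,3,16,3,\dots$ give the eigenvalue $-1$ (Theorem~\ref{thm:example}).
In fact, boundedness cannot be relaxed to $k_n\le\varphi(n)$ for any
$\varphi(n)\to\infty$. The assertion of \cite[Theorem 3.11]{BR} that weak mixing
is topologically typical remains true (Theorem~\ref{thm:generic}).

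Section~\ref{sec:shift} collects what we need about the word $\rho$.
Section~\ref{sec:descent} contains the descent, Section~\ref{sec:veech} extracts
arithmetic information from an eigenfunction, and Section~\ref{sec:bounded}
completes the proof of the main theorem. Sections~\ref{sec:cont}
and~\ref{sec:meas} deal with continuous and measurable eigenvalues when the
digits may be unbounded.

\section{The $S$-adic subshift}\label{sec:shift}

Let $A_n,B_n,C_n$ be the images of $1,2,3$ under
$\chi_{k_1}\circ\dots\circ\chi_{k_n}$; we call them the \emph{$n$-blocks}. Then
$B_n=A_{n+1}$ and $C_{n+1}=C_nA_n^{k_{n+1}-1}$, and the three $(n+2)$-blocks are
\begin{equation}\label{eq:blocks}
A_{n+2}=C_{n+1}A_n,\qquad B_{n+2}=C_{n+1}B_n^{k_{n+2}},\qquad
C_{n+2}=C_{n+1}B_n^{k_{n+2}-1}.
\end{equation}
The lengths $a_n=|A_n|$ and $c_n=|C_n|$ therefore satisfy $a_0=a_1=c_0=1$ and
\begin{equation}\label{eq:ac}
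a_{n+2}=a_n+c_{n+1},\qquad c_{n+1}=c_n+(k_{n+1}-1)a_n .
\end{equation}
Eliminating $c_n$, we see that $(a_n)$ solves the recurrence
\begin{equation}\label{eq:R}
x_{n+3}=x_{n+2}+k_{n+2}\,x_{n+1}-x_n ,
\end{equation}
which we also use in the two forms
\begin{align}
x_{n+3}-x_{n+2}&=(x_{n+1}-x_n)+(k_{n+2}-1)\,x_{n+1},\label{eq:R1}\\
x_{n+3}-x_{n+1}&=(x_{n+2}-x_n)+(k_{n+2}-1)\,x_{n+1}.\label{eq:R2}
\end{align}
By \eqref{eq:R1} and \eqref{eq:k}, the sequence $(a_n)$ is non-decreasing and
eventually strictly increasing. By \eqref{eq:ac} we have $c_n\le a_{n+1}$, so no
$n$-block is longer than $a_{n+1}$, and
\begin{equation}\label{eq:growth}
a_{n+1}=c_{n-1}+k_na_{n-1}\le(k_n+1)\,a_n\qquad(n\ge1).
\end{equation}

We have $\rho=\chi_{k_1}\circ\dots\circ\chi_{k_n}(\rho^{(n)})$, where
$\rho^{(n)}$ is formed like $\rho$ from the digits $k_{n+1},k_{n+2},\dots$. This
divides $\rho$ into $n$-blocks, whose starting positions we call
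\emph{$n$-cuts}. Position $0$ is an $n$-cut, and every $(n+1)$-cut is an $n$-cut.
The next lemma is a variant of \cite[Lemma 3.13]{BR}.

\begin{lemma}\label{lem:prefix}
If $s$ is an $n$-cut, then $\sigma^s\rho$ and $\rho$ agree in their first
$a_n-1$ letters.
\end{lemma}

\begin{proof}
For $n=0,1$ there is nothing to prove. If $s$ is an $(n+2)$-cut, then by
\eqref{eq:blocks} the word $C_{n+1}$ starts at $s$, and $s+c_{n+1}$ is an
$n$-cut. By induction this determines $c_{n+1}+a_n-1=a_{n+2}-1$ letters.
\end{proof}

This already yields \cite[Corollary 3.15]{BR}, by an argument in the spirit of
Boshernitzan \cite{Bos}.

\begin{corollary}\label{cor:UE}
If $\liminf k_n<\infty$, then $(X,\sigma)$ has a unique invariant probability
measure $\mu$.
\end{corollary}

\begin{proof}
Let $n\to\infty$ along a subsequence on which $k_n\le K$ and the uniform measures
on the first $a_n-1$ points of the orbit of $\rho$ converge. Their limit $\nu$ is
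invariant. By Lemma~\ref{lem:prefix} and \eqref{eq:growth}, every subword of
$\rho$ of length $(K+2)a_n$ contains the prefix of $\rho$ of length $a_n-1$.
Hence each word $w$ occurs in each point of $X$ with lower frequency at least
$\nu([w])/(K+2)$. Thus $\nu\le(K+2)\mu$ for every ergodic $\mu$, which forces
$\mu=\nu$.
\end{proof}

\section{Weak mixing}

We write $\|x\|$ for the distance from $x\in\R$ to $\Z$. To prove weak mixing, we
must show that $e^{2\pi i\xi}$ is an eigenvalue only if $\xi\in\Z$.

\subsection{An infinite descent}\label{sec:descent}

\begin{prop}\label{prop:descent}
If $k_{n+1}\|\xi a_n\|\to0$, then $\xi\in\Z$.
\end{prop}

\begin{proof}
Suppose that $\xi\notin\Z$. Write $x_n=\xi a_n-p_n$ with $p_n\in\Z$ and
$|x_n|=\|\xi a_n\|$. For this sequence, the two sides of \eqref{eq:R} differ by
an integer that tends to $0$. So $(x_n)$ solves \eqref{eq:R} for large $n$, and
from now on all indices are large. It is not eventually zero, since running
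\eqref{eq:R} backwards modulo $1$ would then give $\xi=\xi a_0\in\Z$.

\smallskip
\textbf{Signs.} If $x_nx_{n+1}<0$ for all large $n$, then \eqref{eq:R1} gives
$|x_{n+3}-x_{n+2}|\ge|x_{n+1}-x_n|>0$, contradicting $x_n\to0$. So, after
replacing $\xi,x_n$ by $-\xi,-x_n$ if necessary, there are arbitrarily large $n$
with $x_{n+1},x_{n+2}\ge0$. For any such $n$ we have $x_n\ge x_{n+2}$. Otherwise
$\delta=x_{n+2}-x_n>0$, and \eqref{eq:R2} gives inductively
$x_{m+1},x_{m+2}\ge0$ and $x_{m+2}-x_m\ge\delta$ for all $m\ge n$, again
contradicting $x_m\to0$. By downward induction, $x_n\ge0$ for all large $n$.

Now \eqref{eq:R1} shows that $x_{n+1}-x_n$ is non-decreasing along each parity of
$n$. It tends to $0$, so it is never positive. As $(x_n)$ is not eventually zero,
we obtain $x_n\ge x_{n+1}>0$.

\smallskip
\textbf{Descent.} The determinants
$$
w(n,m)=a_mx_n-a_nx_m=a_np_m-a_mp_n
$$
are integers, and $u_n:=w(n,n+1)>0$ because $a_{n+1}>a_n$. The function $w$ is
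antisymmetric and solves \eqref{eq:R} in its second variable. Therefore
$$
w(n+1,n+3)=u_{n+1}+u_n,\qquad
u_{n+3}=w(n+3,n+4)=-k_{n+3}u_{n+2}+w(n+1,n+3).
$$
Together these give
$$
u_{n+2}+u_{n+3}=u_n+u_{n+1}-(k_{n+3}-1)\,u_{n+2}.
$$
So the positive integers $u_{2n}+u_{2n+1}$ never increase, and by \eqref{eq:k}
they decrease infinitely often. This is impossible.
\end{proof}

The descent takes the place of the positive second Lyapunov exponent. It is an
arithmetic relative of the shrinking area of the band complex in
\cite[Section 3]{AAFHS}.

\subsection{A necessary condition for eigenvalues}\label{sec:veech}

Let $n\ge2$, so that $a_n-1\ge a_n/2$. Call an integer $t\ge0$ an
\emph{$n$-return} if there is an infinite set of positions $s$, with gaps at most
$a_{n+3}$, for which $\sigma^s\rho$ and $\sigma^{s+t}\rho$ have a common prefix
of length at least $a_n/2$.

\begin{lemma}\label{lem:returns}
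\textup{(a)} If $k_{n+1}>1$, then $a_n$ is an $n$-return.

\textup{(b)} Every multiple of $c_n$ in $[0,a_n)$ is a sum of two $n$-returns.
\end{lemma}

\begin{proof}
Let $s$ run through the $(n+2)$-cuts, whose gaps are at most $a_{n+3}$. The block
at $s$ begins with $C_nA_n^{k_{n+1}-1}$. So $s$ and $s+c_n$ are $n$-cuts, and so
is $s+c_n+a_n$ if $k_{n+1}>1$. Lemma~\ref{lem:prefix}, applied to the last two
cuts, gives (a).

Applied to the first two, it shows that the word of length $L=c_n+a_n-1$ starting
at $s$ has period $c_n$. Hence every multiple of $c_n$ in $[0,L/2]$ is an
$n$-return. If $jc_n<a_n$, then $\lceil j/2\rceil c_n\le L/2$, so (b) follows on
writing $j=\lfloor j/2\rfloor+\lceil j/2\rceil$.
\end{proof}

The next lemma is the classical argument of Veech \cite{V84}; see \cite{AD} for
another $S$-adic version.

\begin{lemma}\label{lem:veech}
Suppose that $k_n,k_{n+1},k_{n+2}\le K$ for infinitely many $n$, and that
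$\lambda=e^{2\pi i\xi}$ is an eigenvalue of $(X,\sigma,\mu)$. Then
$\sup\{\|\xi t\|: t\text{ is an $n$-return}\}\to0$ along these $n$.
\end{lemma}

\begin{proof}
For these $n$ we have $a_{n+3}\le Ma_n$ with $M=(K+1)^3$, by \eqref{eq:growth}.
Let $f$ be an eigenfunction with $|f|=1$. Given $\delta>0$, choose $m$ and a
function $g$ of the first $m$ letters with $\int|f-g|\,d\mu<\delta$.

Let $a_n\ge4m$, let $t$ be an $n$-return, and let $E$ be the clopen set of
$y\in X$ such that $y$ and $\sigma^ty$ agree in their first $m$ letters. From
each position $s$ in the definition of an $n$-return, the orbit of $\rho$ stays
in $E$ for at least $a_n/4$ steps. So $\mu(E)\ge1/(4M)$ by unique ergodicity.
Since $g\circ\sigma^t=g$ on $E$,
$$
\frac{|\lambda^t-1|}{4M}\le\int_E|f\circ\sigma^t-f|\,d\mu
\le2\int|f-g|\,d\mu<2\delta .
$$
As $\delta$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Weak mixing for bounded digits}\label{sec:bounded}

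\begin{thm}\label{thm:main}
If $(k_n)$ is bounded and satisfies \eqref{eq:k}, then the corresponding ITM is
uniquely ergodic and weakly mixing on its attractor. In particular, this holds
for every (pre-)periodic sequence satisfying \eqref{eq:k}.
\end{thm}

\begin{proof}
Unique ergodicity is Corollary~\ref{cor:UE}. Let $e^{2\pi i\xi}$ be an
eigenvalue. By Proposition~\ref{prop:descent} it suffices to show that
$\|\xi a_n\|\to0$. Put $S=\{n:k_{n+1}>1\}$ and fix $\eps>0$. For all
sufficiently large indices:
\begin{itemize}
\item[(i)] $\|\xi a_n\|<\eps$ if $n\in S$;
\item[(ii)] $\|\xi(a_q-a_p)\|<\eps$ if $p\le q$ have the same parity and no
element of $S$ lies strictly between them.
\end{itemize}
Both follow from Lemmas~\ref{lem:returns} and~\ref{lem:veech}. For (ii), note
that \eqref{eq:ac} gives $c_{p+1}=\dots=c_q$, so that
$a_q-a_p=\frac{q-p}2\,c_q$ is a multiple of $c_q$ in $[0,a_q)$.

It remains to treat a large $n\notin S$. By \eqref{eq:k} there is a least $q>n$
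in $S$ with the parity of $n$. If no element of $S$ lies strictly between $n$ and
$q$, then $\|\xi a_n\|<2\eps$ by (i) and (ii). Otherwise let $p$ and $p'$ be the
first and last such elements; both have the parity of $n-1$. Using (i), and (ii)
for the pairs $(n-1,p)$ and $(p',q-1)$, we get $\|\xi a_{n-1}\|<2\eps$ and
$\|\xi a_{q-1}\|<2\eps$. Since $n,n+2,\dots,q-2\notin S$, formula \eqref{eq:R1}
gives
$$
a_n-a_{n-1}=a_{n+2}-a_{n+1}=\dots=a_q-a_{q-1}.
$$
Hence $\|\xi a_n\|\le\|\xi a_{n-1}\|+\|\xi a_q\|+\|\xi a_{q-1}\|<5\eps$.
\end{proof}

\subsection{Continuous eigenvalues for arbitrary digits}\label{sec:cont}

The following is \cite[Theorem 3.8]{BR} without its hypothesis on the stable
space.

\begin{thm}\label{thm:cont}
For every sequence satisfying \eqref{eq:k}, the only continuous eigenvalue of
$(X,\sigma)$ is $1$.
\end{thm}

\begin{proof}
Let $f\ne0$ be continuous with $f\circ\sigma=e^{2\pi i\xi}f$. Then $f(\rho)\ne0$,
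so Lemma~\ref{lem:prefix} gives
$$
\eps_n:=\sup\{\|\xi(s-s')\|: s,s'\text{ are $n$-cuts}\}\to0 .
$$
Choose $q\ge n+2$ with the parity of $n$ and $k_{q+1}>1$. Then $\rho$ begins with
the blocks $C_qA_q$, and by \eqref{eq:blocks} the block $A_q$ ends with
$A_{n+2}=C_nA_n^{k_{n+1}}$. Thus $\|j\xi a_n\|\le\eps_n$ for
$0\le j\le k_{n+1}$. Once $\eps_n<1/3$, steps of size $\|\xi a_n\|\le\eps_n$
cannot jump over the interval $(\eps_n,1-\eps_n)$. So
$k_{n+1}\|\xi a_n\|\le\eps_n$, and Proposition~\ref{prop:descent} applies.
\end{proof}

\subsection{Measurable eigenvalues for arbitrary digits}\label{sec:meas}

We first recover generic weak mixing, and then show that (II) fails. The
sequences satisfying \eqref{eq:k} carry the product topology, as in the proof of
\cite[Theorem 3.11]{BR}.

\begin{thm}\label{thm:generic}
The ITM is uniquely ergodic and weakly mixing for a dense $G_\delta$-set of
sequences $(k_n)$.
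\end{thm}

\begin{proof}
Continue a given word $k_1,\dots,k_m$ by $2,2,2,\dots$. We claim that for some
$N=N(k_1,\dots,k_m)>m$ and all $\xi$,
\begin{equation}\label{eq:N}
\|\xi a_n\|\le1/6\ \text{ for all } m<n\le N
\quad\Longrightarrow\quad\|\xi\|<1/m .
\end{equation}
If not, compactness gives $\xi\notin\Z$ with $\|\xi a_n\|\le1/6$ for all $n>m$.
The numbers $x_n\in[-\frac16,\frac16]$ congruent to $\xi a_n$ then solve
\eqref{eq:R}, since the error is an integer of modulus at most $5/6$. The
characteristic polynomial $t^3-t^2-2t+1$ has one root in each of $(-2,-1)$,
$(0,1)$ and $(1,2)$, so every bounded solution tends to $0$. This contradicts
Proposition~\ref{prop:descent} and proves the claim.

Consider the sequences for which there are infinitely many $m$ such that $k_n=2$
whenever $m<n\le N(k_1,\dots,k_m)+2$. They form a dense $G_\delta$-set, and
Corollary~\ref{cor:UE} applies to them. If $e^{2\pi i\xi}$ is an eigenvalue, then
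Lemmas~\ref{lem:returns}(a) and~\ref{lem:veech} give the left side of
\eqref{eq:N} for all large such $m$. Hence $\xi\in\Z$.
\end{proof}

The matrix of $\chi_k$ acts on row vectors by
$(x,x',y)\mapsto(x',\,y+kx,\,y+(k-1)x)$. So the image of $v\in\R^3$ under the
first $n$ matrices has the form $v_n=(x_n,x_{n+1},y_n)$, where $(x_n,y_n)$ obeys
the same relations \eqref{eq:ac} as $(a_n,c_n)$. The stable space $W^s$ is
described in two ways in \cite[Sections 3.1 and 3.4]{BR}: it is the line spanned
by a vector with $v_n\to0$, or by a vector with $x_n\ge0\ge y_n$ for all $n$. The
next lemma covers both descriptions.

\begin{lemma}\label{lem:stable}
For every sequence satisfying \eqref{eq:k} and every $\xi\in(0,1)$, we have
$(\xi,\xi,\xi)\notin W^s+\Z^3$.
\end{lemma}

\begin{proof}
If $x_n\ge0\ge y_n$ for all $n$, then $(x_{2n})$ and $(x_{2n+1})$ are
non-increasing and converge. Hence $y_n\to0$ and $(k_{n+1}-1)x_n\to0$, so both
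limits vanish by \eqref{eq:k}. In either description, then, $v\in W^s$ implies
$v_n\to0$, and \eqref{eq:R} gives $k_{n+1}x_n\to0$. If also
$v\equiv(\xi,\xi,\xi)\bmod\Z^3$, then $x_n\equiv\xi a_n\bmod1$, and
Proposition~\ref{prop:descent} gives $\xi\in\Z$.
\end{proof}

\begin{remark}
The lemma excludes the parameters whose existence is asserted in
\cite[Theorem 3.10]{BR}, so we record an independent check. By the
renormalization formula, $W^s$ is spanned by the translation vector
$(\alpha,\beta,\beta-1)$. A failure of the lemma would thus force
$\alpha-\beta\in\Q$. But Boshernitzan \& Kornfeld \cite{BK} proved that an ITM
has finite type if its parameters span a space of dimension at most two over
$\Q$.
\end{remark}

By Lemma~\ref{lem:stable}, statement (II) says that $\liminf k_n<\infty$ alone
implies weak mixing. The next theorem refutes this. Maps in this family with
roots of unity as eigenvalues were first constructed in \cite{AAFHS}; what
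matters here is that the even-indexed digits stay bounded.

\begin{thm}\label{thm:example}
Let $k_1=1$, $k_2=2$ and $k_{2i}\in\{1,3\}$ for $i\ge2$. Suppose that
$I=\{i:k_{2i}=3\}$ is infinite and that $\sum_{i\in I}1/k_{2i-1}<\infty$. Then
\eqref{eq:k} holds, $\liminf k_n\le3$, and $-1$ is an eigenvalue of
$(X,\sigma,\mu)$.
\end{thm}

\begin{proof}
Only the last assertion needs proof. We pass to the natural extension, that is,
the two-sided shift, which has the same eigenvalues. By Corollary~\ref{cor:UE},
the measure of an event depending on finitely many letters is its frequency along
$\rho$.

The $1$-cuts are the positions of the letters $2$ and $3$, and the three
$1$-blocks are distinct words. The same holds in each $\rho^{(n)}$. So for fixed
$n$, the $n$-cuts can be recognized from a window of bounded length. We may
therefore define $f_n=(-1)^r$, where $r\ge0$ is the distance from position $0$
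back to the start of its $n$-block, and $f_n$ depends on finitely many letters.

We have $A_2=31$, $B_2=322$ and $C_2=32$. Since $k_4,k_6,\dots$ are odd,
\eqref{eq:blocks} shows that for every even $n\ge2$ the lengths of $A_n$ and
$C_n$ are even and that of $B_n$ is odd. Fix such an $n$, and put $k=k_{n+1}$ and
$l=k_{n+2}$. In the $(n+2)$-blocks
$$
C_nA_n^{k},\qquad C_nA_n^{k-1}B_n^{l},\qquad C_nA_n^{k-1}B_n^{l-1},
$$
every $n$-block starts at an even distance from the beginning, except for the
second copy of $B_n$ when $l=3$. So $f_{n+2}=f_n$ if $l=1$. If $l=3$, the
exceptional copy fills a proportion at most $a_{n+1}/(ka_n)\le4/k$ of its
$(n+2)$-block, by \eqref{eq:growth}. In that case $f_{n+2}\ne f_n$ on a set of
measure at most $4/k_{n+1}$.

By the Borel--Cantelli lemma, $f_{2i}$ converges almost everywhere to a function
$f$ with values $\pm1$. For even $n$, the identity $f_n\circ\sigma=-f_n$ fails
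only at the last letter of a block $B_n$, hence on a set of measure at most
$1/a_{n+1}$. Letting $n\to\infty$ gives $f\circ\sigma=-f$.
\end{proof}

Given any $\varphi(n)\to\infty$, take $(k_{2i-1},k_{2i})=(2^j,3)$ at sufficiently
sparse indices $i=i_j$, and $(1,1)$ at all other $i\ge2$. Then
$k_n\le\varphi(n)$ for all large $n$. So boundedness is the optimal growth
condition in Theorem~\ref{thm:main}.

\begin{remark}
The proof of (II) in \cite{BR} ends by bounding a sum of real representatives of
the numbers $\xi|A_n|$, $\xi|B_n|$, $\xi|C_n|$ away from $0$. An eigenfunction
controls such sums only modulo $1$. In Theorem~\ref{thm:example}, with
$\xi=\frac12$, the summands are $0$ and $\frac12$, and the sums can be non-zero
integers.
\end{remark}

\end{document}
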